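\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Mye}{\text{\normalfont\scshape Myerson}}
\newcommand{\Price}{\text{\normalfont\scshape Price}}
\newcommand{\Rev}{\text{\normalfont\scshape Rev}}
\newcommand{\APX}{\mathrm{APX}}

\title{A Short Proof That Pricing Is Asymptotically Optimal\\
For MHR and $\lambda$-Regular Bidders' Best Possible Ratio}
\title{Optimal Pricing For MHR Distributions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sale of one item, at one posted price, to $n$ bidders with i.i.d.\
Monotone Hazard Rate (MHR) valuations. Giannakopoulos, Po\c{c}as and Zhu gave an
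explicit upper bound, of the form $1+O(\ln\ln n/\ln n)$, on the ratio between the
optimal revenue and that of the best price. We derive their theorem from a single
application of Jensen's inequality, to the payment collected by the optimal auction.
The resulting bound is at least as good as theirs for every $n\geq 2$, never exceeds
$4/3$, and is attained by the exponential distribution for every $n\geq 17$.

The argument applies unchanged to $\lambda$-regular distributions. Combined with a
tangent-line construction, it also gives a short proof of their tight asymptotic
ratio for that class.
\end{abstract}

\section{Introduction}

A seller has one item and $n$ interested bidders, whose private valuations are drawn
independently from a known distribution $F$. She wants to maximize her expected
revenue. When $F$ is regular, Myerson~\cite{Myerson} showed that she should run a
second-price auction with a suitable reserve.

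A simpler option is \emph{anonymous pricing}: announce one price and sell to anyone
willing to pay it. This needs no bids, but it gives up the revenue that comes from
competition. Let $\APX(F,n)$ be the optimal revenue divided by the revenue of the best
anonymous price. The main theorem of Giannakopoulos, Po\c{c}as and
Zhu~\cite[Section~4.1]{GPZ} says that, if $F$ has a monotone hazard rate, the loss
vanishes in large markets, uniformly over $F$:
\begin{equation}\label{eq:gpz}
\APX(F,n)\leq
\frac{1}{\max\limits_{c\in[0,1]}c\left[1-\left(1-e^{-c(H_n-1)}\right)^n\right]}
+\frac{(e-1)^{n-1}}{e^n-(e-1)^n}
=1+O\!\left(\frac{\ln\ln n}{\ln n}\right),
\end{equation}
where $H_n$ is the $n$-th harmonic number.

The purpose of this paper is to prove this theorem, explicit bound included, more
simply. We show that every MHR bidder accepts a price equal to a $c$-fraction of the
optimal revenue at least as often as an exponential bidder does in the exponential
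market. This takes a few lines, and the theorem follows by substitution.

\subsection{Related Work}

For regular i.i.d.\ bidders the worst-case ratio of anonymous pricing is $e/(e-1)$; see
Chawla et al.~\cite{CHMS} and D\"utting et al.~\cite{DFK}. For a fixed distribution and
a growing market, see Blumrosen and Holenstein~\cite{BH} and Correa et al.~\cite{CPV}.

The closest work is of course~\cite{GPZ}. Its proof of~\eqref{eq:gpz} splits the optimal
revenue into two terms, using a refinement by Fu et al.~\cite{FILS} of the
Bulow--Klemperer theorem~\cite{BK}. Each term is then compared with a different price.
One comparison needs a tail bound in terms of expected order statistics, and the other
needs the fact that the monopoly price sells with probability at least $1/e$. A second
upper bound on the optimal revenue gives the constant $1.354$ for all $n$.

Two later papers sharpened these results. Jin, Li and Qi~\cite{JLQ} gave bounds for each
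$n$ and showed that the worst ratio over all $n$ is about $1.27$, with an
exponential-like extremal distribution. Braun, Buttkus and Kesselheim~\cite{BBK} showed,
as a special case of results on welfare, that the true rate is
$1+\Theta(\ln\ln\ln n/\ln n)$. If only the rate is wanted, it is enough to bound the
optimal revenue by the optimal welfare, and then to use~\cite{BBK} or the tail bound
of~\cite{GPZ} for the highest order statistic. That route cannot give the explicit bound
in~\eqref{eq:gpz}: for exponential bidders, welfare exceeds revenue by a factor of
$1+\Theta(1/\ln n)$, whereas~\eqref{eq:gpz} is accurate up to an exponentially small
term.

Viewing an MHR variable as a concave function of an exponential one, and applying
Jensen's inequality to its order statistics, is classical~\cite{vanZwet,BP}. It is also
how the tail bound of~\cite{GPZ} is proved. Schweizer and Szech~\cite{SS} developed this
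viewpoint for $\lambda$-regular distributions.

\subsection{Our Results}

Our main result (Theorem~\ref{th:main}) is an explicit revenue guarantee for the price
$c\cdot\Mye(F,n)$, where $\Mye(F,n)$ is the optimal revenue and $c\in[0,1]$. One choice
of $c$ gives the rate in~\eqref{eq:gpz}, and another gives the rate of~\cite{BBK}. The
complete proof consists of Lemmas~\ref{lem:exp} and~\ref{lem:key} and the few lines
after Theorem~\ref{th:main}. The only auction theory it uses is Myerson's theorem.

The rest of Section~\ref{sec:mhr} checks that the short proof loses nothing. Our bound
is at most $4/3$ and at most the explicit bound in~\eqref{eq:gpz}
(Theorem~\ref{th:compare}), and it is the exact worst-case ratio for $n\geq 17$
(Theorem~\ref{th:lower}). In Section~\ref{sec:lambda} we recover the asymptotic ratio
of~\cite{GPZ} for $\lambda$-regular distributions.

Our contribution is the proof. We claim neither the rates nor the extremal role of the
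exponential distribution as new, and the constant of~\cite{JLQ} is better than $4/3$.

\subsubsection{Techniques}

We apply Jensen's inequality to the \emph{payment} of the auction, counted as zero when
the item is unsold, instead of to an order statistic. The cumulative hazard function of
$F$ is convex, fixes $0$, and turns valuations into exponential ones. Being monotone, it
also turns a second-price auction with a reserve into another such auction. The reserve
is therefore carried along by the transformation and never has to be estimated. This
removes the decomposition of the optimal revenue, the lemma of~\cite{FILS}, the bound on
the monopoly quantile, the computation with order statistics, and the second price.

\section{Model and Notation}\label{sec:model}

There are $n\geq 2$ bidders with valuations $X_1,\dots,X_n$, drawn independently from a
distribution $F$ that has a density $f$ and is supported on an interval of $[0,\infty)$
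with right endpoint $\omega\leq\infty$. We write $X_{1:n}\leq\dots\leq X_{n:n}$ for the
order statistics. Posting a price $p$ earns
\[
\Price(F,n,p)=p\,[1-F^n(p)],\qquad\text{and we let}\qquad
\Price(F,n)=\sup_{p\geq 0}\Price(F,n,p).
\]
The second-price auction with reserve $r\geq 0$ collects $\max\{r,X_{n-1:n}\}$ if
$X_{n:n}\geq r$, and $0$ otherwise. Its expected payment is denoted by $\Rev(F,n,r)$.

Suppose that $F$ is regular, that is, $\phi(x)=x-(1-F(x))/f(x)$ is nondecreasing.
Myerson's theorem~\cite{Myerson} says that the optimal revenue over all truthful,
individually rational mechanisms is
\[
\Mye(F,n)=\sup_{r\geq 0}\Rev(F,n,r),
\]
and that any maximizer of $r(1-F(r))$ is an optimal reserve. For MHR distributions such
a maximizer exists, and $\Mye(F,n)=\E[\max\{0,\phi(X_{n:n})\}]$. The ratio under study
is $\APX(F,n)=\Mye(F,n)/\Price(F,n)$.

\subsection{\texorpdfstring{$\lambda$}{lambda}-Regular Distributions}

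A distribution is \emph{MHR}, or \emph{$0$-regular}, if its hazard rate $f/(1-F)$ is
nondecreasing on its support. Equivalently, the cumulative hazard
\[
\Lambda(x)=-\ln(1-F(x))
\]
is convex on $[0,\omega)$. Note that $\Lambda$ is nondecreasing and $\Lambda(0)=0$.
Since $F(X_i)$ is uniform, $\Lambda(X_i)$ has the exponential distribution
$\Exp(t)=1-e^{-t}$.

For $\lambda\in(0,1]$, a distribution is \emph{$\lambda$-regular} if $(1-F)^{-\lambda}$
is convex on $[0,\omega)$; see~\cite[Proposition~1]{SS} for equivalent definitions.
These classes grow with $\lambda$, and $\lambda=1$ gives the regular distributions. We
write $\APX(n,\lambda)$ for the supremum of $\APX(F,n)$ over all $\lambda$-regular $F$.

\section{Preliminaries}

\subsection{The Optimal Revenue for Exponential Bidders}

Let $M_n=\Mye(\Exp,n)$, and let $S_n(t)=1-(1-e^{-t})^n$ be the probability that price
$t$ sells to $n$ exponential bidders.

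\begin{lemma}\label{lem:exp}
We have $M_n=\int_1^\infty S_n(t)\,dt$. If $n\geq 3$, then $M_n\leq\ln n$.
\end{lemma}

\begin{proof}
Here $\phi(t)=t-1$, so $M_n=\E[\max\{0,X_{n:n}-1\}]=\int_1^\infty S_n(t)\,dt$. By a union
bound this is at most $\int_1^\infty\min\{1,ne^{-t}\}\,dt$, which equals $\ln n$ when
$\ln n\geq 1$.
\end{proof}

\subsection{MHR Distributions}

The next lemma is the only place where the MHR condition is needed.

\begin{lemma}\label{lem:key}
For every MHR distribution $F$, reserve $r\geq 0$ and $c\in[0,1]$,
\[
F\bigl(c\cdot\Rev(F,n,r)\bigr)\leq 1-e^{-cM_n}.
\]
\end{lemma}

\begin{proof}
Assume $r<\omega$, as otherwise the revenue is $0$. Let $P$ be the payment of the
second-price auction with valuations $X_i$ and reserve $r$. Let $Q$ be the payment with
the exponential valuations $\Lambda(X_i)$ and reserve $\Lambda(r)$. If the first auction
sells, then by monotonicity so does the second, and $\Lambda(P)=Q$. If it does not, then
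$\Lambda(P)=\Lambda(0)=0\leq Q$. Hence $\E[\Lambda(P)]\leq\E[Q]\leq M_n$. Since $\Lambda$
is convex and $\Lambda(0)=0$, Jensen's inequality\footnote{It applies because
$\E[P]<\omega$. For finite $\omega$, we have $P<\omega$ almost surely. For
$\omega=\infty$, the convex unbounded function $\Lambda$ grows at least linearly, so
$\E[\Lambda(P)]<\infty$ forces $\E[P]<\infty$.} gives
\[
\Lambda(c\,\E[P])\leq c\,\Lambda(\E[P])\leq c\,\E[\Lambda(P)]\leq cM_n .
\]
This is the claim, because $F=1-e^{-\Lambda}$.
\end{proof}

\section{Bounds for MHR Distributions}\label{sec:mhr}

Our bounds are stated through the function
\[
B_n(m)=\frac{1}{\max_{c\in[0,1]}c\,S_n(cm)}=\frac{m}{\max_{t\in[0,m]}t\,S_n(t)},
\qquad m>0.
\]
The first summand in~\eqref{eq:gpz} is $B_n(H_n-1)$.

\subsection{Upper Bounds}

\begin{theorem}\label{th:main}
For $n\geq 2$ bidders with i.i.d.\ valuations from an MHR distribution $F$, and any
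$c\in[0,1]$, the price $c\cdot\Mye(F,n)$ earns at least a $c\,S_n(cM_n)$ fraction of the
optimal revenue. Consequently $\APX(F,n)\leq B_n(M_n)$. Moreover, for $n\geq 3$ and any
real $k\in[1,n)$,
\begin{equation}\label{eq:rate}
\APX(F,n)\leq B_n(M_n)\leq\frac{1}{\left(1-\frac{\ln k}{\ln n}\right)\left(1-e^{-k}\right)} .
\end{equation}
In particular, $k=\ln n$ gives $\APX(F,n)=1+O(\ln\ln n/\ln n)$.
\end{theorem}

\begin{proof}
Let $R=\Mye(F,n)$. By Lemma~\ref{lem:key} with the optimal reserve,
\[
\Price(F,n,cR)=cR\,[1-F^n(cR)]\geq cR\,S_n(cM_n).
\]
For~\eqref{eq:rate}, take $c=1-\ln k/\ln n$. Lemma~\ref{lem:exp} gives
$e^{-cM_n}\geq n^{-c}=k/n$, and so $S_n(cM_n)\geq 1-(1-k/n)^n\geq 1-e^{-k}$.
\end{proof}

Letting $k=\ln\ln n$ bidders accept on average, as in~\cite{BBK}, turns~\eqref{eq:rate}
into $1+O(\ln\ln\ln n/\ln n)$.

We now compare $B_n(M_n)$ with the numerical bounds of~\cite{GPZ}. This no longer
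involves $F$.

\begin{theorem}\label{th:compare}
For every $n\geq 2$,
\[
B_n(M_n)\leq\frac43\qquad\text{and}\qquad
B_n(M_n)\leq B_n(H_n-1)+\frac{(e-1)^{n-1}}{e^n-(e-1)^n}.
\]
\end{theorem}

\begin{proof}
For the first bound, take $c=1$. It suffices to show $S_n(M_n)\geq 3/4$, that is,
$e^{-M_n}\geq 1-4^{-1/n}$. Lemma~\ref{lem:exp} gives
\[
M_2=\frac2e-\frac1{2e^2}<0.67<\ln 2,\qquad
M_3=\frac3e-\frac3{2e^2}+\frac1{3e^3}<0.92<\ln\frac{3.5}{\ln 4},
\]
\[
M_{n+1}-M_n=\int_1^\infty e^{-t}(1-e^{-t})^n\,dt\leq\frac1{n+1}\leq\ln\frac{n+3/2}{n+1/2}.
\]
The first line settles $n=2$. For $n\geq 3$, induction gives
$e^{-M_n}\geq\frac{\ln 4}{n+1/2}$, while the inequality $1-e^{-y}\leq\frac{2y}{2+y}$ at
$y=\frac{\ln 4}{n}$ gives $1-4^{-1/n}\leq\frac{\ln 4}{n+\ln 2}\leq\frac{\ln4}{n+1/2}$.

For $n=2$ the second bound follows from the first, as $B_2\geq 1$ and
$\frac{e-1}{2e-1}>\frac13$. Let $n\geq 3$ and $x=1-1/e$. The maximum of $n$ exponentials
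has mean $\int_0^\infty S_n(t)\,dt=H_n$, so
\begin{equation}\label{eq:delta}
M_n=H_n-1+\delta,\qquad
0\leq\delta=\int_0^1(1-e^{-t})^n\,dt=\int_0^x\frac{u^n}{1-u}\,du\leq\frac{e\,x^{n+1}}{n+1}.
\end{equation}
Put $\pi=\max_{t\in[0,M_n]}tS_n(t)$. Since $M_n\geq H_n-1\geq\frac56$, we have
$(H_n-1)/\pi\leq B_n(H_n-1)$ and $\pi\geq\frac56S_n(1)=\frac56(1-x^n)$. Therefore
\[
B_n(M_n)-B_n(H_n-1)\leq\frac{\delta}{\pi}
\leq\frac{6(e-1)^2}{5(n+1)}\cdot\frac{x^{n-1}}{e(1-x^n)}
\leq\frac{(e-1)^{n-1}}{e^n-(e-1)^n},
\]
where the last step uses $6(e-1)^2<20\leq 5(n+1)$.
\end{proof}

\subsection{Lower Bound}

The exponential instance, and the calculation that locates its best price, are taken
from~\cite[Section~4.2]{GPZ}. There they match the upper bound up to an additive error.
Against Theorem~\ref{th:main} they match it exactly.

\begin{theorem}\label{th:lower}
For every $n\geq 17$, we have $\APX(n,0)=\APX(\Exp,n)=B_n(M_n)$.
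\end{theorem}

\begin{proof}
Since $\APX(\Exp,n)=M_n/\sup_{t\geq 0}tS_n(t)$, it is enough to show that $tS_n(t)$
decreases for $t\geq M_n$. Its derivative is $S_n(t)(1-t\rho(t))$, where, with
$u=1-e^{-t}$,
\[
\rho(t)=\frac{n(1-u)u^{n-1}}{1-u^n}=\frac{n}{1+u^{-1}+\dots+u^{-(n-1)}}
\]
is increasing in $t$. So we need only one $t_0\leq M_n$ with $t_0\rho(t_0)>1$. Take
$a=1.53$ and $t_0=\ln(n/a)$. As $H_n-\ln n>0.577$ and $\ln a>0.425$,
equation~\eqref{eq:delta} gives $t_0\leq H_n-1\leq M_n$. Finally,
\[
t_0\rho(t_0)=\frac{a\,t_0}{1-e^{-t_0}}\cdot\frac{(1-a/n)^n}{1-(1-a/n)^n}.
\]
Both factors increase with $n$. At $n=17$ the first exceeds $4$, and the second exceeds
$1/4$ because $0.91^{17}>1/5$.
\end{proof}

\subsection{Explicit Prices}

The price in Theorem~\ref{th:main} depends on $F$ through one number, the optimal
revenue. As in~\cite[Section~4.3]{GPZ}, one may use $\nu=\E[X_{n-1:n}]=\Rev(F,n,0)$
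instead. By Lemma~\ref{lem:key} with $r=0$, the price $c\nu$ earns at least
$c\,S_n(cM_n)\,\nu$. For regular $F$, it is a standard consequence of~\cite{BK} that
$\nu\geq(1-1/n)\Mye(F,n)$, so this price achieves the same rates. For this particular
rule, the analysis in~\cite{GPZ} is finer: its loss is exponentially small, where ours is
a factor $1-1/n$.

\section{Bounds for \texorpdfstring{$\lambda$}{lambda}-Regular Distributions}
\label{sec:lambda}

Fix $\lambda\in(0,1]$. The role of the exponential is now played by
$G(y)=1-(1+y)^{-1/\lambda}$, $y\geq 0$. Define
\[
S(y)=1-G^n(y),\qquad B_{n,\lambda}(m)=\frac1{\max_{c\in[0,1]}c\,S(cm)},\qquad
\beta_n=\frac{n!\,\Gamma(2-\lambda)}{\Gamma(n+1-\lambda)}.
\]
If $Y_1,\dots,Y_n\sim G$ are independent, then $1+Y_{n-1:n}=U^{-\lambda}$, where $U$ is
the second smallest of $n$ uniform variables. Hence
\[
1+\E[Y_{n-1:n}]=n(n-1)\int_0^1u^{1-\lambda}(1-u)^{n-2}\,du=\beta_n .
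\]

For the lower bound we use affine images of $G$, which up to scaling are the instances
of~\cite{GPZ}, themselves inspired by~\cite{DFK}. A tangent line selects the right one
directly, thanks to the following fact.

\begin{lemma}\label{lem:convex}
The function $W=1/S$ is convex on $[0,\infty)$, and $W'>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $W(y)=\psi(w)$, where $w=(1+y)^{1/\lambda}$ is convex with positive derivative,
$u=1-1/w$, and $\psi(w)=1/(1-u^n)$. For $w>1$,
\[
\psi'(w)=\frac{nu^{n-1}(1-u)^2}{(1-u^n)^2}
=n\Biggl(\sum_{j=0}^{n-1}u^{\,j-(n-1)/2}\Biggr)^{-2}>0 .
\]
Pairing $j$ with $n-1-j$ shows that the sum decreases in $u\in(0,1)$. So $\psi$ is
increasing and convex, and the claim follows.
\end{proof}

\begin{theorem}\label{th:lambda}
For every $n\geq 2$ and $\lambda\in(0,1]$,
\[
B_{n,\lambda}(\beta_n-1)\leq\APX(n,\lambda)\leq B_{n,\lambda}(\beta_n).
\]
\end{theorem}

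\begin{proof}
For the upper bound, we first note that $\Mye(G,n)\leq\beta_n$. Indeed, adding $1$ to all
valuations and to the reserve cannot lower the payment. For the valuations $1+Y_i$, the
function $r\cdot r^{-1/\lambda}$ is maximized over $r\geq 1$ at $r=1$, so their optimal
revenue is $\E[1+Y_{n-1:n}]=\beta_n$.

Now let $F$ be $\lambda$-regular and put $\Lambda=(1-F)^{-\lambda}-1$. This function is
convex and nondecreasing, $\Lambda(0)=0$, $F=G\circ\Lambda$, and $\Lambda(X_i)\sim G$.
The proof of Lemma~\ref{lem:key} thus applies as written, and gives
$F(c\,\Rev(F,n,r))\leq G(c\beta_n)$. Hence
$\Price(F,n)\geq c\,S(c\beta_n)\,\Rev(F,n,r)$, and we optimize over $c$ and $r$.

For the lower bound, let $b=\beta_n-1$, and let $y_0>0$ maximize $yS(y)=y/W(y)$ over
$[0,b]$. Let $\ell(y)=\alpha+\kappa y$ be the tangent to $W$ at $y_0$. By
Lemma~\ref{lem:convex}, $\kappa>0$ and $\ell\leq W$. The derivative of $y/W(y)$ at $y_0$
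is $\alpha/W(y_0)^2$, so $\alpha\geq 0$, and $\alpha=0$ unless $y_0=b$.

The valuations $\ell(Y_i)$ are therefore nonnegative. Their distribution $F$ is
$\lambda$-regular, since $(1-F)^{-\lambda}$ is affine and increasing on the support. The
price $\ell(y)$ earns $\ell(y)S(y)\leq 1$, so $\Price(F,n)\leq 1$. The second-price
auction earns $\ell(b)$. Whether $\alpha=0$ or $y_0=b$, we have
\[
\ell(b)=\frac{b}{y_0}\,\ell(y_0)=\frac{b}{y_0S(y_0)}=B_{n,\lambda}(b).\qedhere
\]
\end{proof}

\subsection{Asymptotic Analysis}

The two sides of Theorem~\ref{th:lambda} have the same limit. This gives the formula
of~\cite[Section~5.1]{GPZ} with no case distinction on $\lambda$.

\begin{theorem}\label{th:limit}
For every $\lambda\in(0,1]$,
\[
\lim_{n\to\infty}\APX(n,\lambda)
=\frac{1}{\sup_{c\in(0,1]}c\left(1-e^{-(c\,\Gamma(2-\lambda))^{-1/\lambda}}\right)}.
\]
\end{theorem}

\begin{proof}
Let $m_n$ be either $\beta_n-1$ or $\beta_n$. By Stirling's formula,
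$m_n\sim\Gamma(2-\lambda)n^\lambda$. So for $c\in(0,1]$,
\[
S(cm_n)=1-\left(1-(1+cm_n)^{-1/\lambda}\right)^n\longrightarrow
1-e^{-(c\,\Gamma(2-\lambda))^{-1/\lambda}},
\]
and at $c=0$ the value is always $1$. These functions of $c$ are monotone and their limit
is continuous on $[0,1]$, so the convergence is uniform. Thus the maxima of $c\,S(cm_n)$
converge, and Theorem~\ref{th:lambda} finishes the proof.
\end{proof}

The one-variable maximization above is solved in closed form in~\cite{GPZ}, and we do not
repeat that calculation.

\section{Conclusion and Future Directions}

The near-optimality of anonymous pricing for MHR bidders follows from one inequality:
the cumulative hazard, evaluated at the optimal revenue, is at most the optimal revenue
for exponential bidders. This inequality gives the rate, the explicit bound, and the
exact worst case for $n\geq 17$.

Two questions remain. For very small markets our bound is not tight: at $n=2$ it is about
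$1.31$, above the constant of~\cite{JLQ}. Can a comparably short argument reach that
constant? Second, Lemma~\ref{lem:key} uses only that payments commute with monotone
changes of scale. Uniform-price auctions for several identical items share this property,
so the same approach may give sharp bounds there.

\end{document}
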